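\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\na}{\mathbf a}
\newcommand{\nb}{\mathbf b}
\newcommand{\nc}{\mathbf c}
\newcommand{\nq}{\mathbf q}
\newcommand{\nx}{\mathbf x}
\newcommand{\ny}{\mathbf y}

\begin{document}

\title{Long shortcuts and wide spanning subgraphs in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph with $n$ vertices is {\em unavoidable} if it is a subgraph of every tournament with $n$ vertices. A directed path is unavoidable, but its square is not, and a longest $k$th power of a path may cover only a $2^{-\Theta(k)}$ fraction of a tournament. We prove that this loss disappears for wide digraphs. A bounded degree digraph whose edges advance by a bounded number of layers is unavoidable, provided that it has small separators and that its layers are many, large, and locally comparable in size.

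In particular, if $\ell$ is large in terms of $k$, then every tournament has an ordering $v_1,\ldots,v_n$ of all its vertices in which $v_iv_j$ is an edge whenever $\ell \le j-i \le \ell+k$. It also follows that the $n$-vertex directed grid of any fixed dimension is contained in every tournament with $n+O(1)$ vertices, and that bounded degree planar graded digraphs with $o(n)$ layers have oriented Ramsey number $(1+o(1))n$. The best previous bounds were $O(n)$.
\end{abstract}

\section{Introduction}

Digraphs in this paper are finite. Maximum degree, distances and components refer to the underlying undirected graph. A {\em tournament} is a digraph with exactly one edge between every two vertices. The {\em oriented Ramsey number} $\vec r(H)$ of an acyclic digraph $H$ is the least $n$ such that every tournament with $n$ vertices contains $H$, and $H$ is {\em unavoidable} if $\vec r(H)=|V(H)|$. R\'edei's theorem \cite{redei} says that directed paths are unavoidable. So are all long oriented paths and non-directed cycles \cite{thomason}, almost all oriented trees \cite{MN}, and certain digraphs with $\Theta(n\log n)$ edges \cite{LSS}. Here we prove that a large family of bounded degree digraphs with arbitrarily long directed paths is unavoidable.

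Yuster \cite{yuster} asked to what extent a Hamiltonian path $v_1\cdots v_n$ can be enriched by {\em shortcuts}, which are edges $v_iv_j$ whose {\em length} $j-i$ is at least $2$. He constructed tournaments in which every Hamiltonian path misses about a third of the shortcuts of length $2$. Dragani\'c et al.\ \cite{D+} proved that the longest square of a path that can be guaranteed has $\lceil 2n/3\rceil$ vertices, and that for $k$th powers the guaranteed fraction of the vertices is $2^{-\Theta(k)}$. Thus prescribing all the lengths $1,\ldots,k$ may cost nearly the whole tournament. Our first result shows that a range of long lengths costs nothing.

\begin{theorem}\label{t:shortcuts}
For every $k$ there is $\ell_0$ such that for all $\ell\ge \ell_0$, every tournament has an ordering $v_1,\ldots,v_n$ of its vertices in which $v_iv_j$ is an edge whenever $\ell\le j-i\le \ell+k$.
\end{theorem}

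The ordering is not claimed to be a directed path. Proposition \ref{p:lower} shows that $\ell_0$ must be at least exponential in $k$.

We next consider more general digraphs. Bounded degree alone does not give even a linear bound on $\vec r(H)$, as shown by Fox, He and Wigderson \cite{FHW}. A {\em $w$-layering} of $H$ is a partition of $V(H)$ into {\em layers} $L_1,\ldots,L_t$ such that every edge goes from some $L_i$ to some $L_j$ with $1\le j-i\le w$. Digraphs with a $1$-layering are called {\em graded}. Brada\v{c}, Morawski, Sudakov and Wigderson \cite{BMSW} proved that $\vec r(H)\le 3^{57\Delta w}|V(H)|$ whenever $H$ has maximum degree $\Delta$ and a $w$-layering. A central example is the grid $\Gamma_{d,k}$ on $\{0,\ldots,k-1\}^d$, in which an edge increases one coordinate by $1$. They proved that $\vec r(\Gamma_{d,k})\le 10^9d^32^{4d}k^d$. We determine this number up to an additive constant.

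\begin{theorem}\label{t:grids}
For every $d\ge2$ there is $c_d$ such that $\vec r(\Gamma_{d,k})\le k^d+c_d$ for all $k$.
\end{theorem}

K\"uhn, Mycroft and Osthus \cite{KMO} proved that bounded degree oriented trees with $n$ vertices have oriented Ramsey number $(1+o(1))n$. This fails for the square of a path, which is planar and has a $2$-layering with $n$ layers. It holds again once the number of layers is sublinear.

\begin{theorem}\label{t:planar}
Fix $\Delta$ and $w$. If $H$ is a planar digraph with $n$ vertices and maximum degree at most $\Delta$ that has a $w$-layering with $o(n)$ layers, then $\vec r(H)=(1+o(1))n$.
\end{theorem}

All three theorems follow from our main result.

\begin{theorem}\label{t:main}
For all positive integers $\Delta,w,\lambda$ there is $\beta>0$ such that for every $b$ there is $m$ with the following property. Let $H$ be a digraph with maximum degree at most $\Delta$ and a $w$-layering $L_1,\ldots,L_t$, where $t\ge1/\beta$. Suppose that
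\begin{enumerate}
\item[(i)] $|L_i|\ge m$ for all $i$, and $|L_i|\le\lambda|L_j|$ whenever $|i-j|\le1/\beta$;
\item[(ii)] there is a set $S$ with $|S\cap L_i|\le\beta|L_i|$ for all $i$, such that every component of $H-S$ has at most $b$ vertices.
\end{enumerate}
Then $H$ is unavoidable.
\end{theorem}

There is no upper bound on $t$, so the layers may have constant size. Condition (ii) cannot be dropped: for large $\Delta$ there are graded digraphs with any number $t\ge2$ of equal layers and $\vec r(H)\ge c^\Delta|V(H)|$, where $c>1$ \cite{BMSW}.

The proof runs as follows. We find a chain of dense pairs that passes through the whole tournament, such that every vertex can be inserted into many paths that follow the chain. The set $S$ is embedded along a much thinner chain. Each component of $H-S$ follows the thin chain near $S$. Further from $S$ its route changes gradually, until most of its vertices lie in transitive subtournaments taken from sets of our choice. We use this freedom to exhaust the tournament in geometrically shrinking stages, as in iterative absorption \cite{BGKLMO}, and finish with Montgomery's absorbing template \cite{montgomery}. Median orders were used for related problems in \cite{HT,D+,GKS,BMSW}, and our greedy embedding steps follow \cite{CRST}.

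Sections 2--4 prove Theorem \ref{t:main}, and Section 5 derives the other theorems. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhoods of $v$, and $e(A,B)$ for the number of edges from $A$ to $B$. The local lemma always means the symmetric Lov\'asz local lemma.

\section{Chains of dense pairs}

In Sections 2--4, $H$ and $S$ are as in Theorem \ref{t:main}, and $G$ is a tournament with $|V(H)|$ vertices. Constants hidden in $O(\cdot)$ depend only on $\Delta,w,\lambda$. We first choose an integer $h$ that is large in terms of $\Delta,w,\lambda$, and then $\beta$ small in terms of $h$. Given $b$, we choose integers $N$ and $\rho$ large in terms of $b$ and $\beta$. Finally, $m$ is large in terms of all of these.

Split the layers into $p$ consecutive groups of between $h$ and $2h$ layers, called {\em windows}. Let $n_s$ be the number of vertices in window $s$. Then $p\ge h$, each layer of window $s$ has at most $\lambda n_s/h$ vertices, and
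\begin{equation}\label{e:ratio}
n_{s'}\le 2\lambda n_s \qquad\text{whenever } |s-s'|\le h\;.
\end{equation}
We use (\ref{e:ratio}) without further mention.

Fix a {\em median order} of $G$, that is, an ordering with the maximum number of forward edges. Cut it into consecutive intervals $I_1,\ldots,I_p$ with $|I_s|=n_s$. We say that the vertices of $I_s$ lie in window $s$. Every vertex dominates at least half of any interval that starts just after it, as otherwise we could move it past that interval. Likewise, it is dominated by at least half of any interval that ends just before it. The next lemma is a variant of an exchange argument of Gir\~ao, Kor\'andi and Scott \cite{GKS}.

\begin{lemma}\label{l:median}
Let $u$ precede $v$ and let $J$ be the set of vertices between them. If $|J|$ is large, then $e(N^+(u)\cap J,\,N^-(v)\cap J)\ge10^{-4}|J|^2$.
\end{lemma}
\begin{proof}
Denote the two sets by $P$ and $Q$. If $|P\cap Q|\ge|J|/50$, the edges inside $P\cap Q$ suffice. Otherwise, since $|P|,|Q|\ge|J|/2$, at most $|J|/50$ vertices of $J$ lie outside $P\cup Q$.

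Moving $P$ to the end of $J$ reverses the order of exactly those pairs $(x,y)\in P\times(J\setminus P)$ in which $x$ precedes $y$. So at least half of these pairs are edges. The first half of $J$ contains at least $0.249|J|$ vertices of $P$, and the second half at least $0.229|J|$ vertices of $Q\setminus P$. Hence $e(P,J\setminus P)\ge0.028|J|^2$. At most $0.02|J|^2$ of these edges end outside $Q$.
\end{proof}

A pair $(A,B)$ of disjoint sets is {\em $(\epsilon,d)$-dense} if $e(A',B')\ge d|A'||B'|$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\epsilon|A|$ and $|B'|\ge\epsilon|B|$. For each such $B'$, all but $\epsilon|A|$ vertices of $A$ then have at least $d|B'|$ out-neighbors in $B'$, and symmetrically. Subsets of relative size at least $\gamma$ form an $(\epsilon/\gamma,d)$-dense pair. We need four standard facts.

\begin{lemma}\label{l:standard}
Let $\epsilon,d>0$ and let $q$ be a positive integer. In each of (a)--(c) there is a constant $\gamma>0$ for which the statement holds in every tournament of sufficiently large order $\nu$.
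\begin{enumerate}
\item[(a)] All but $\epsilon\nu$ vertices can be partitioned into {\em clusters} of size at least $\gamma\nu$ as follows. For each cluster $V$ there are sets $P,Q$ such that $(Q,V)$ and $(V,P)$ are $(\epsilon,d)$-dense, and every vertex of $V$ has at most $4d\nu$ out-neighbors outside $P$ and at most $4d\nu$ in-neighbors outside $Q$.
\item[(b)] If $e(P,Q)\ge100d\nu^2$, then there is an $(\epsilon,d)$-dense pair $(A,B)$ with $A\subseteq P$, $B\subseteq Q$ and $|A|=|B|=\lceil\gamma\nu\rceil$.
\item[(c)] There are sets $U_1,\ldots,U_q$ of size at least $\gamma\nu$ such that $(U_i,U_j)$ is $(\epsilon,1/4)$-dense for all $i<j$.
\item[(d)] There is $\epsilon'>0$ such that independent uniformly random subsets of the two sides of any $(\epsilon',2d)$-dense pair form an $(\epsilon,d)$-dense pair, with probability tending to $1$ as their sizes tend to infinity.
\end{enumerate}
\end{lemma}
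\begin{proof}
Part (d) is the dense case of the inheritance theorem for lower-regular pairs of Gerke, Kohayakawa, R\"odl and Steger \cite{GKRS}.

For (a), assume that $\epsilon\le d$ and apply the degree form of the directed regularity lemma \cite{AS,KKO} with parameters $\epsilon/2$ and $3d$. It partitions all but $\epsilon\nu/2$ vertices into boundedly many equal clusters, and deletes at most $(3d+\epsilon/2)\nu$ in-edges and as many out-edges at each vertex. No edge remains inside a cluster, and every ordered pair of clusters that keeps an edge is $(\epsilon/2,2d)$-dense. Let $P$ be the union of the clusters to which $V$ keeps an edge. If $P'\subseteq P$ and $|P'|\ge\epsilon|P|$, then at least half of $P'$ lies in clusters of which it contains at least an $\epsilon/2$ fraction. So $(V,P)$ is $(\epsilon,d)$-dense. Define $Q$ symmetrically.

For (b), a random bipartition makes $P$ and $Q$ disjoint while keeping a quarter of the edges. The regularity lemma then gives an $(\epsilon',2d)$-dense pair of linear size, and (d) allows us to prescribe the size. For (c), the regularity lemma and Tur\'an's theorem give $2^q$ pairwise regular clusters. Orient each pair by majority and take a transitive subtournament of order $q$ \cite{stearns}.
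\end{proof}

We now build the chain. A vertex of the set $Y_j$ below can be inserted between $A_j$ and $A_{j+1}$. Not every vertex lies in such a set, but part (c) will allow us to insert every vertex in two steps.

\begin{lemma}\label{l:chain}
There are $d>0$ and a large integer $R$, depending only on $\lambda$, such that for every $\epsilon>0$ there is $\alpha_0=\alpha_0(\epsilon,\lambda)>0$ with the following property. If $m$ is large, there are sets $A_3,\ldots,A_{3p}$ and $Y_3,\ldots,Y_{3p-1}$ such that:
\begin{enumerate}
\item[(a)] For $s=\lfloor j/3\rfloor$, the sets $A_j$ and $Y_j$ lie within $R$ windows of $s$, and $|A_j|\ge\alpha_0n_s$. Each $(A_j,A_{j+1})$ is $(\epsilon,d)$-dense. The sizes of $A_{3s-1}$ and $A_{3s+1}$ differ by a factor of at most $3\lambda$.
\item[(b)] Every vertex of $Y_j$ has at least $d|A_j|$ in-neighbors in $A_j$ and at least $d|A_{j+1}|$ out-neighbors in $A_{j+1}$.
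\item[(c)] Let $x\in I_s$. If $s>R$, then $|N^-(x)\cap Y_j|\ge dn_s$ for at least $1000$ indices $j$ with $3(s-R)\le j<3s$. If $s\le p-R$, then $|N^+(x)\cap Y_j|\ge dn_s$ for at least $1000$ indices $j$ with $3s<j<3(s+R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $d$ small in terms of $\lambda$, and let $\gamma$ be given by Lemma \ref{l:standard}(b). For each $s$, apply Lemma \ref{l:standard}(a) to $G[I_{s-1}\cup I_s\cup I_{s+1}]$ with parameters $\epsilon_0$ and $d$, where $\epsilon_0$ is small in terms of $\epsilon,\gamma,\lambda$. Here and below, sets with indices out of range are omitted. Independently for each $s$, choose $u_s$ uniformly among the vertices in the first nine tenths of $I_s$ that lie in clusters. Let $A_{3s}$ be the cluster of $u_s$, with its sets $P_s$ and $Q_s$.

At least $n_s/11$ vertices lie between $u_s$ and $u_{s+1}$. By Lemma \ref{l:median}, the number of edges from $P_s$ to $Q_{s+1}$ inside $I_s\cup I_{s+1}$ is at least
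$$
10^{-7}n_s^2-200d\lambda^2n_s^2\ \ge\ 100d(n_s+n_{s+1})^2\;.
$$
So there is an $(\epsilon,d)$-dense pair $(A_{3s+1},A_{3s+2})$ inside $I_s\cup I_{s+1}$, with $A_{3s+1}\subseteq P_s$ and $A_{3s+2}\subseteq Q_{s+1}$ both of size $\lceil\gamma(n_s+n_{s+1})\rceil$. By the choice of $\epsilon_0$, the pairs $(A_{3s},A_{3s+1})$ and $(A_{3s+2},A_{3s+3})$ are also $(\epsilon,d)$-dense.

Call $A_j$ an {\em in-set} of a vertex $y$ if $|N^-(y)\cap A_j|\ge d|A_j|$, and define {\em out-sets} similarly. Let $R_0$ be large in terms of $\lambda$, and let $y\in I_s$ with $R_0<s\le p-R_0$. At least a $0.45$ fraction of $I_{s-R_0}\cup\cdots\cup I_{s-1}$ dominates $y$. Hence at least $R_0/(14\lambda)$ of these intervals $I_{s'}$ contain $0.3n_{s'}$ in-neighbors of $y$ or more. In such an interval, at most $6\lambda(d+\epsilon_0)n_{s'}$ of these in-neighbors lie in no cluster, or in a cluster of which less than a $d$ fraction dominates $y$. So $A_{3s'}$ is an in-set of $y$ with probability at least $0.1$. The same argument applies to out-sets after $s$.

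Thus, except with probability $2\cdot0.9^{R_0/(14\lambda)}$, the vertex $y$ has an in-set $A_{3s'}$ and an out-set $A_{3s''}$ with $s-R_0\le s'<s<s''\le s+R_0$. By Markov's inequality, this fails for more than $n_s/20$ vertices of $I_s$ with probability at most $40\cdot0.9^{R_0/(14\lambda)}$. Each of these bad events depends on at most $4R_0$ others, so by the local lemma we may assume that none occurs.

For a vertex $y$ as above, let $j<3s''$ be largest such that $A_j$ is an in-set of $y$. Every set in the chain is an in-set or an out-set of $y$, so $A_{j+1}$ is an out-set. Put $y$ in $Y_j$, and note that $|j-3s|\le3R_0$. This gives (a) and (b).

Finally, let $R$ be large in terms of $R_0$, and let $x\in I_s$ with $s>R$. At least half of the vertices from the start of $I_{s-R}$ up to $x$ dominate $x$. Discard those in the first $R_0$ and the last $R_0+3$ of these windows, and those in no $Y_j$. At least $0.4Rn_s/(2\lambda)$ remain, and they lie in sets $Y_j$ with $3(s-R)\le j<3s$. Indices contributing fewer than $dn_s$ of them account for at most $3Rdn_s$, and any one index accounts for at most $2\lambda(2R_0+1)n_s$. This proves the first half of (c). The second half is symmetric.
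\end{proof}

Put $g=w+2$. Divide each window $s<p$ into three consecutive {\em blocks} of layers, numbered $3s$, $3s+1$ and $3s+2$, where the last two have exactly $2g$ layers. Window $p$ is a single block, numbered $3p$. Let $h_j$ be the number of layers in block $j$.

The next lemma adds the thin chain, which has one set for every layer. It also provides a separate copy of the whole structure for each stage $r\in\{0,\ldots,\rho\}$ of the embedding.

\begin{lemma}\label{l:frame}
There is $\delta=\delta(\lambda)>0$ such that for every $\eta>0$ there are $\alpha=\alpha(\eta,w,\lambda)>0$ and $\alpha'=\alpha'(\eta,w,\lambda,h)>0$ with the following property. If $m$ is large, there are pairwise disjoint sets $Z_0,Z_0',\ldots,Z_\rho,Z'_\rho$, and sets $A_j^r,Y_j^r\subseteq Z_r$ and $C_j^r,B_i^r\subseteq Z'_r$, such that the following hold for all $r,r'$. Here layer $i$ lies in block $j$, which lies in window $s$.
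\begin{enumerate}
\item[(F1)] $|(Z_r\cup Z_r')\cap I_s|\le2^{-r}n_s/10$. The sets $A^r_j,Y_j^r,C_j^r,B_i^r$ lie within $R$ windows of $s$. Also $|A^r_j|\ge\alpha2^{-r}n_s$ and $|C^r_j|,|B^r_i|\ge\alpha'2^{-r}n_s$.
\item[(F2)] The pairs $(A^r_j,A^r_{j+1})$, $(C^r_j,C^r_{j+1})$ and $(B^r_i,B^{r'}_{i'})$ for $0<i'-i\le w$ are $(\eta,\delta)$-dense. If $3\nmid j$, so are $(A^r_{j-1},C^r_j)$ and $(C^r_j,A^r_{j+1})$. The pairs $(C^r_j,B^r_i)$ and $(B^r_i,C^r_{j+1})$ are $(\eta/h_j,\delta)$-dense.
\item[(F3)] Every vertex of $Y^r_j$ has at least $\delta|A^r_j|$ in-neighbors in $A^r_j$ and at least $\delta|A^r_{j+1}|$ out-neighbors in $A^r_{j+1}$.
\item[(F4)] Lemma \ref{l:chain}(c) holds with $Y_j^r$ in place of $Y_j$ and $\alpha2^{-r}n_s$ in place of $dn_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\delta$ small in terms of $d$ and $\lambda$. By Lemma \ref{l:standard}(d), choose $\epsilon_1$ such that large random subpairs of an $(\epsilon_1,2\delta)$-dense pair are $(\eta/(2g),\delta)$-dense with high probability. Choose $\epsilon_2$ in the same way for $\eta/(2h)$. Let $\gamma$ be given by Lemma \ref{l:standard}(c) for $\epsilon_1$ and $q=2g+1$, and apply Lemma \ref{l:chain} with $\epsilon=\epsilon_1\gamma d/2$. Note that $\epsilon$, and hence $\alpha_0$, does not depend on $h$.

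Fix $j=3s$. All but $2\epsilon|A_j|$ vertices of $A_j$ have at least $d|A_{j-1}|$ in-neighbors in $A_{j-1}$ and $d|A_{j+1}|$ out-neighbors in $A_{j+1}$. Let $A$ consist of $\lceil\alpha_0n_s/2\rceil$ of them. Apply Lemma \ref{l:standard}(a) to $G[A_{j-1}\cup A\cup A_{j+1}]$, with density $2\delta$ and a very small first parameter $\epsilon_3$. The order $\nu$ of this tournament is at most $10\lambda|A_{j\pm1}|$. Some cluster $V$ satisfies $|V\cap A|\ge|V||A|/(2\nu)$. By the choice of $\delta$, its sets $P,Q$ satisfy
$$
|Q\cap A_{j-1}|\ge d|A_{j-1}|/2\;,\qquad |P\cap A_{j+1}|\ge d|A_{j+1}|/2\;.
$$

Apply Lemma \ref{l:standard}(c) inside $V\cap A$ with $\epsilon_2$ and $q=h_j+1$. Call the first set $C_j$, and let the others, in order, be the sets $B_i$ for the layers of block $j$. Do the same for block $j-1$ inside $Q\cap A_{j-1}$ and for block $j+1$ inside $P\cap A_{j+1}$, using $\epsilon_1$. As $s$ varies, each block is treated once.

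Consider the pairs in (F2) without their superscripts. A pair involving one of the sets found in $V\cap A$ either comes directly from Lemma \ref{l:standard}(c), or is a subpair of $(Q,V)$ or $(V,P)$ whose relative sizes are bounded below independently of $\epsilon_3$. So it is $(\epsilon_2,2\delta)$-dense if $\epsilon_3$ is small enough. Any other pair either comes directly from Lemma \ref{l:standard}(c), or is a subpair of some $(A_j,A_{j+1})$ with relative sizes at least $\gamma d/2$. So it is $(\epsilon_1,2\delta)$-dense.

Now place each vertex of $G$ independently in at most one of the sets $Z_r,Z_r'$, using probability $2^{-r}/40$ for each. Intersect $A_j,Y_j$ with $Z_r$, and $C_j,B_i$ with $Z_r'$. By Chernoff's inequality and Lemma \ref{l:standard}(d), the requirements belonging to a given window fail with probability tending to $0$ as $m\to\infty$. They involve only vertices within $O(1)$ windows, so the local lemma completes the proof.
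\end{proof}

From now on we fix these sets, with $\eta=\delta^{\Delta+5}/(4\Delta+20)$. Thus $\alpha$ depends only on $\Delta,w,\lambda$. We call $Z_r\cup Z'_r$ the {\em reservoir} of stage $r$.

\section{Embedding one piece}

We first explain how a route can be changed gradually. Let $\Lambda$ be an interval of layer indices, and let $Q=\nq_1\cdots\nq_k$ be a directed path in an auxiliary digraph, whose vertices we call {\em nodes}. A {\em schedule} on $Q$ is given by integer {\em thresholds} $\tau_0\le\cdots\le\tau_k$ with $\Lambda=(\tau_0,\tau_k]$. It is the map that sends the layers in $(\tau_{a-1},\tau_a]$ to $\nq_a$. It is {\em proper} if every node receives at least $g$ layers.

\begin{lemma}\label{l:schedule}
Let $Q'$ be a directed path obtained from $Q$ by deleting pairwise non-consecutive nodes. Let $f$ and $f'$ be proper schedules on $Q$ and $Q'$. View both as schedules on $Q$, and suppose that corresponding thresholds differ by at most $D_0$. Then there are schedules $f=f_0,f_1,\ldots,f_{D_0}=f'$, with thresholds between those of $f$ and $f'$, that have the following property. If $\phi,\phi'\in\{f_u,f_{u+1}\}$ and $0<i'-i\le w$, then either $\phi(i)=\phi'(i')$, or $\phi(i)\phi'(i')$ is an edge of $Q$ or $Q'$.
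\end{lemma}
\begin{proof}
Let the $a$th threshold of $f_u$ be the median of $\tau_a-u$, $\tau'_a$ and $\tau_a+u$. Each threshold moves by at most $1$ in a step. The median is monotone and commutes with translations, so the thresholds stay ordered and every node of $Q'$ always receives at least $g$ layers.

Let $\phi(i)=\nq_a$ and $\phi'(i')=\nq_{a'}$. Since $i'\ge i+1$, we have $a'\ge a$. If a node of $Q'$ lay strictly between $\nq_a$ and $\nq_{a'}$, we would have $i'-i\ge g>w$. So either $a'\le a+1$, or $a'=a+2$ and $\nq_a\nq_{a'}$ is an edge of $Q'$.
\end{proof}

A {\em piece} is a component of $H-S$. Group the windows into consecutive {\em periods} of between $K$ and $2K$ windows, where $K=20\lambda R$. A vertex of $H$ is {\em interior} if it is not in the first or last $40Kg$ layers of its period. The {\em jobs} of a piece are its nonempty intersections with the periods. They lie in consecutive periods.

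The next lemma supplies a constant $D=O(h)$. A vertex of $H$ is {\em shallow} if its distance from $S$ is at most $D$, and {\em deep} otherwise. A {\em bundle for window $s$} is a union of pieces obtained by choosing, for each layer within $2R$ windows of $s$, a piece that has a deep vertex in that layer.

Every piece and every vertex of $S$ will be given a stage, and a vertex of $S$ will be embedded after all the pieces adjacent to it. Until then, a vertex $v\in S\cap L_i$ of stage $r$ has a {\em candidate set}. It consists of the vertices of $B_i^r$ that are correctly joined to the images of all embedded neighbors of $v$. An embedding step is {\em admissible} if each newly embedded neighbor of $v$ leaves at least a $\delta$ fraction of this set, for every such $v$.

A vertex of $G$ is {\em free} if it has not been used. The reservoir of stage $r$ is {\em uncrowded} if, for all $s$, at most $2^{-r}n_s/\sqrt h$ vertices of $Z_r\cap I_s$ and at most $\beta^{1/3}2^{-r}n_s$ vertices of $Z'_r\cap I_s$ have been used. In that case at most an $\eta$ fraction has been used of each of $A^r_j,C^r_j,B^r_i$, and of each neighborhood in (F4).

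\begin{lemma}\label{l:piece}
There is $D=O(h)$ such that the following hold whenever the reservoir of stage $r$ is uncrowded.
\begin{enumerate}
\item[(a)] Let $P$ be an unembedded piece with jobs $J_1,\ldots,J_k$, in order. Let $s_a$ be a window in or next to the period of $J_a$, with $s_{a+1}>s_a+3R$. Let $X_a\subseteq I_{s_a}\setminus(Z_r\cup Z_r')$ consist of at least $N$ free vertices. Then $P$ has an admissible embedding into the free vertices of $Z_r\cup Z'_r\cup X_1\cup\cdots\cup X_k$ that sends every deep interior vertex of $J_a$ to $X_a$.
\item[(b)] Let $P$ be an unembedded bundle for window $s$, and let $X\subseteq(I_s\cup I_{s+1})\setminus(Z_r\cup Z_r')$ have at most $100$ vertices. Then there is a set $U$ of $|P|-1$ free vertices of $Z_r\cup Z'_r$ such that $P$ has an admissible embedding onto $U\cup\{x\}$ for every $x\in X$. These embeddings agree on the neighbors of $S$.
\end{enumerate}
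In both cases only shallow vertices are sent to $Z_r'$, and each vertex is sent to within $O(1)$ windows of its own window.
\end{lemma}
\begin{proof}
We map $P$ to a digraph of nodes, and then replace the nodes by vertex sets in $G$.

\medskip\noindent{\em The nodes.}
Let $\Lambda$ consist of the layers within $2R$ windows of the periods that meet $P$. It is an interval whose length is bounded in terms of $b$ and $h$. For each block $j$ in $\Lambda$ take nodes $\na_j,\nb_j,\nc_j$, and say that they have index $j$.

We also take {\em target} nodes. In case (a) they are $\nx_1,\ldots,\nx_k$, where $\nx_a$ stands for a vertex of $X_a$. In case (b) they are the vertices of $X$. A target in window $s'$ gets an {\em in-helper} node if $s'>R$, and an {\em out-helper} node if $s'\le p-R$. Each helper is given an index supplied by the corresponding half of (F4). In case (a), we first pass to a subset of $X_a$ of relative size at least $(3R)^{-2}$ on which the same indices work. We arrange that any two helper indices differ by at least $2$. This is automatic in case (a), and can be done greedily in case (b).

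The {\em required edges} are:
\begin{itemize}
\item $\na_j\na_{j+1}$, $\nb_j\nb_{j+1}$, $\nc_j\nc_{j+1}$, $\nc_j\nb_j$ and $\nb_j\nc_{j+1}$;
\item $\na_{j-1}\nc_j$ and $\nc_j\na_{j+1}$ when $3\nmid j$;
\item $\na_j\ny$ and $\ny\na_{j+1}$ for each helper $\ny$ of index $j$;
\item the edge to each target from its in-helper, and from each target to its out-helper.
\end{itemize}
Suppose for now that all other pairs of nodes not involving any $\nb_j$ have also been oriented. The orientation will be chosen later.

\medskip\noindent{\em The paths.}
Let $Q_0$ be the path formed by the $\nb_j$, let $Q_1=\cdots\nc_j\nb_j\nc_{j+1}\nb_{j+1}\cdots$, and let $Q_2$ be the path formed by the $\nc_j$. For every $j\equiv0\pmod3$, insert $\na_j$ just before or just after $\nc_j$, according to the edge between them. This gives $Q_3$, and deleting these $\nc_j$ gives $Q_4$. Repeat these two steps for $j\equiv1$ and then for $j\equiv2\pmod 3$. The required edges show that each step produces a directed path. The last one, $Q_8$, is formed by the $\na_j$. Insert each helper of index $j$ after $\na_j$ to get $Q_9$.

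Each target can be inserted into $Q_9$. Scan the path from just after its in-helper, or from the start if it has none. Place the target just before the first node that it dominates, or at the end if there is no such node. The scan stops at the out-helper at the latest. A helper is missing only within $R$ windows of the corresponding end of $G$, so this {\em place} is always within $R+1$ windows of the target's window. In case (a), insert all targets to get $Q_{10}$. They appear in the order $\nx_1,\ldots,\nx_k$, and no two are consecutive. In case (b), put $Q_{10}=Q_9$.

\medskip\noindent{\em The schedules.}
Each of $Q_0,\ldots,Q_9$ has one or two nodes of index $j$. Give block $j$ to them, with the second node, if there is one, receiving the last $g$ layers. In case (b) use the same schedule on $Q_{10}$ as on $Q_9$.

In case (a), the targets cut $Q_{10}$ into stretches of at most $40K$ other nodes. Give each of these nodes $g$ layers. Put the first stretch at the start of $\Lambda$, the last at the end of $\Lambda$, and the stretch between $\nx_{a-1}$ and $\nx_a$ at the start of the period of $J_a$. The targets receive the remaining layers. In particular, $\nx_a$ receives all interior layers of the period of $J_a$.

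All these schedules are proper, and each node receives layers within $O(1)$ windows of its own window. So Lemma \ref{l:schedule} applies to each two consecutive paths, in one direction or the other, with a common $D_0=O(h)$. Put $D=10D_0+1$. Concatenating the ten sequences gives $f_0,\ldots,f_{D-1}$, leading from the schedule on $Q_0$ to the schedule on $Q_{10}$. For $v\in P\cap L_i$ define
$$
\psi(v)=f_{\min\{\mathrm{dist}(v,S),D\}-1}(i)\;.
$$
Adjacent vertices use equal or consecutive schedules. Hence $\psi$ sends every edge of $P$ to a single node or to an edge. Deep vertices and their neighbors use the last schedule.

Let $W$ be the set of vertices of $P$ sent to nodes $\nb_j$. It contains every neighbor of $S$ in $P$. It is determined by the passage from $Q_0$ to $Q_2$, so it does not depend on the orientation. During that passage the thresholds between blocks do not move, so $\psi^{-1}(\nb_j)$ lies in block $j$.

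\medskip\noindent{\em Replacing the nodes by sets.}
We count the ways to choose distinct free images, one at a time, in the following order: each $\nx_a$ in $X_a$ (in case (a) only), each helper of index $j$ in $Y^r_j$, the nodes $\na_j$ in $A^r_j$ and $\nc_j$ in $C^r_j$, and finally each vertex of $W\cap L_i$ in $B^r_i$. We demand that:
\begin{itemize}
\item all required edges not involving any $\nb_j$, and all edges of $H[W]$, are present;
\item the image of each vertex of $W$ in block $j$ is an out-neighbor of the image of $\nc_j$ and an in-neighbor of the image of $\nc_{j+1}$;
\item the embedding of $W$ is admissible.
\end{itemize}

By (F1) and (F4), a constant fraction of $Y^r_j$ is available for each helper. For the later choices, keep a candidate set for each $\na_j$ and $\nc_j$, and one for each layer $i$ in $\Lambda$. They start as $A_j^r$, $C_j^r$ and $B^r_i$. Once all nodes have images, each vertex of $W\cap L_i$ starts with the candidate set of layer $i$. We insist that each choice leaves at least a $\delta$ fraction of every candidate set that it restricts. For helpers this holds by (F3). All candidate sets then keep relative size at least $\delta^{\Delta+5}$.

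By (F2), this rule excludes at most a $6\eta$ fraction of $A_j^r$ or $C_j^r$ when we choose the image of $\na_j$ or $\nc_j$. Indeed, the neighboring nodes account for $4\eta$, and the layers of each of two blocks account for $\eta$. For a vertex of $W$ it excludes at most a $\Delta\eta$ fraction of $B_i^r$. Used and previously chosen vertices exclude at most $2\eta$ more. By the choice of $\eta$, at least a $\delta^{\Delta+5}/2$ fraction always remains.

Thus the valid choices form a fraction of the product of the ground sets that is bounded below in terms of $b$ and $h$. By averaging, this remains true after we fix the images of $W$ and the orientation in $G$ of all pairs of node images, including the vertices of $X$ in case (b). We use this orientation to define the paths and $\psi$.

Erd\H{o}s's theorem \cite{erdos} says that a partite hypergraph of fixed uniformity and positive density, with large enough parts, contains a complete partite hypergraph with parts of any given size. Since $N$ and $m$ are large, we obtain a set of $2^{|P|}$ vertices for each node whose image we chose, such that every transversal is a valid choice with the fixed orientation. In particular, the sets are disjoint. Each contains a transitive subtournament of order $|P|$ \cite{stearns}, which we call the {\em tile} of the node.

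Embed $\psi^{-1}(\nq)$ in the tile of $\nq$, in order of layers. Together with the fixed images of $W$, this is an admissible embedding of $P$. It proves (a).

\medskip\noindent{\em Case (b).}
Let $\nq_1\cdots\nq_k$ be the part of $Q_9$ whose blocks lie within $2R$ windows of $s$. Choose a deep vertex $v_0\in P$ in the first layer given to $\nq_1$. For $1\le a\le k$, choose a deep vertex $v_a\in P$ in the last layer given to $\nq_a$. These vertices are pairwise non-adjacent, as $g=w+2$. The map $\psi$ sends the in-neighbors of $v_a$ to $\nq_a$ when $a\ge1$, and its out-neighbors to $\nq_{a+1}$ when $a<k$.

Suppose that the place of $x\in X$ is between $\nq_a$ and $\nq_{a+1}$, where $0\le a\le k$. The case $a=0$ occurs only if $v_0\in L_1$, and then $v_0$ has no in-neighbors. Likewise, $a=k$ occurs only if $v_k\in L_t$. Send $v_a$ to $x$. Send $v_c$ to the node $\nq_{c+1}$ for $c<a$, and to the node $\nq_c$ for $c>a$. Every edge of $P$ is still sent to a single node or to an edge.

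Each $\nq_c$ receives exactly one of $v_0,\ldots,v_k$, whichever $x$ is used. So the number of vertices sent to each tile does not depend on $x$. Trim the tiles to these sizes, and let $U$ be their union together with the images of $W$.
\end{proof}

\section{Spanning embeddings}

In this section we prove Theorem \ref{t:main}. We use the following template of Montgomery \cite{montgomery}.

\begin{lemma}\label{l:template}
For all large $k$ there is a bipartite graph with maximum degree at most $100$ and sides $M$ and $E\cup F$, where $|M|=3k$ and $E,F$ are disjoint sets of size $2k$, such that $M$ has a perfect matching to $E\cup F'$ for every $F'\subseteq F$ with $|F'|=k$.
\end{lemma}

Put $k_s=\lceil2^{-\rho}n_s\rceil$ and $l_s=\lfloor\min\{k_s,k_{s+1}\}/40\rfloor$, with $l_0=l_p=0$. Choose disjoint sets $E_s,F_s\subseteq I_s$ of size $2k_s$ that avoid the reservoirs of all stages $r<\rho$, such that $F_s\supseteq(Z_\rho\cup Z_\rho')\cap I_s$. For each $s<p$ choose $2l_s$ {\em transfer pairs}, each with one vertex in $F_s$ and one in $F_{s+1}$. All transfer pairs are disjoint and avoid $Z_\rho\cup Z'_\rho$. A vertex of $F_s$ is {\em spare} if it lies neither in a transfer pair nor in $Z_\rho\cup Z_\rho'$. All but at most $k_s/5$ vertices of $F_s$ are spare.

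Place a template on $E_s\cup F_s$. The {\em lists} of window $s$ are the neighborhoods of the $3k_s$ vertices of $M$ and the $2l_s$ transfer pairs between $F_s$ and $F_{s+1}$. With $\kappa_s=3k_s+l_{s-1}+l_s$, the total number of lists is $\sum_s\kappa_s$.

For each window $s$ we set aside one bundle for each of its lists, called an {\em absorber}, and $N$ further bundles, called {\em cleaners}. Absorbers have stage $0$ and cleaners have stage $\rho$. The other pieces are {\em ordinary}. Each ordinary piece gets a stage in $\{1,\ldots,\rho\}$ and is labeled {\em early} or {\em late}. A vertex of a piece has the stage of that piece. The stage of a vertex of $S$ is the maximum of $1$ and the stages of the pieces adjacent to it. A vertex of $H$ is {\em stray} unless it is a deep interior vertex of an ordinary piece. Put $\pi_r=2^{-r}$ for $1\le r<\rho$, and $\pi_\rho=2^{1-\rho}$.

\begin{lemma}\label{l:stages}
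These choices can be made so that all bundles are disjoint and:
\begin{enumerate}
\item[(a)] for $1\le r\le\rho$, the early pieces of stage $r$ contain $(0.5\pm0.01)\pi_r|L_i|$ vertices of each layer $L_i$, and so do the late ones;
\item[(b)] for $0\le r\le\rho$, window $s$ contains $O(\sqrt\beta\,2^{-r}n_s)$ shallow vertices and $O(2^{-r}n_s/h)$ stray vertices of stage $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of shallow vertices in $L_i$ is at most $(2wD+1)(\Delta+1)^D\lambda\beta|L_i|\le\sqrt\beta|L_i|$.

Choose the pieces of the bundles greedily. A layer in window $s$ is asked for $O(k_s+N)$ pieces, and a piece meeting $L_i$ can only be chosen on behalf of a layer within distance $wb$ of $i$. As $\rho$ and then $m$ are large, the chosen pieces never contain more than $\beta|L_i|$ vertices of $L_i$. So an unused piece with a deep vertex in $L_i$ always exists. The number of vertices of a layer that are in or adjacent to cleaners is bounded independently of $m$.

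Give each ordinary piece stage $r$ with probability $\pi_r$, and a uniformly random label, all independently. Apart from the boundedly many vertices just mentioned, a vertex of $L_i$ has stage $r\ge1$ with probability at most $\max\{2,\Delta\}\pi_r$. Changing the choice for one piece affects at most $(\Delta+1)b$ vertices. So with probability tending to $1$ as $m\to\infty$, a given layer $L_i$ satisfies (a) and has $O(\sqrt\beta\,2^{-r}|L_i|)$ shallow vertices of each stage $r$. The event for one layer depends on $O(b)$ others, so by the local lemma all layers have these properties for some choice. A window has only $O(1)$ non-interior layers, each with at most $\lambda n_s/h$ vertices, and (b) follows.
\end{proof}

We carry out the stages in order, applying Lemma \ref{l:piece} with the reservoir of the current stage. In stage $0$ we apply part (b) of that lemma to each absorber, with its list as $X$, and declare the set $U$ used. The choice of $x\in X$ is postponed to the very end.

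Only stray vertices of stage $r$ will be sent to $Z_r$, and only shallow ones to $Z'_r$. Each is sent to within $O(1)$ windows of its own. So by Lemma \ref{l:stages}(b), the reservoir of stage $r$ is uncrowded throughout stage $r$.

After each stage, define the {\em surplus}
\begin{align*}
\xi_s={}&\#\{\text{free vertices in }I_1\cup\cdots\cup I_s\}-(\kappa_1+\cdots+\kappa_s)\\
&-\#\{\text{vertices of $H$ of later stages in windows }1,\ldots,s\}\;.
\end{align*}
Each absorber uses one vertex fewer than its order, so $\xi_0=\xi_p=0$.

\begin{lemma}\label{l:run}
The stages can be carried out so that $|\xi_s|\le2^{-r}n_s/\sqrt h$ for all $s$ after stage $r$. After stage $\rho$, every free vertex lies in some $E_s\cup F_s$, and all vertices of the sets $E_s$ and of the transfer pairs are free.
\end{lemma}
\begin{proof}
After stage $0$, only the stage $0$ vertices and the lists within $O(1)$ windows of $s$ contribute to $\xi_s$. So $|\xi_s|=O(n_s/h)$. Now let $r\ge1$, and let $\xi_s$ be the surplus after stage $r-1$.

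\medskip\noindent{\em Assigning the jobs.}
Let $\mu_s$ be the number of vertices of ordinary pieces of stage $r$ in the first $s$ windows. Then $\mu_s-\mu_{s-1}=(1\pm0.02)\pi_rn_s$, which is much larger than $|\xi_s|$ and $|\xi_{s-1}|$. Order the jobs of these pieces by period, putting the early ones first within each period. Assign a job to the first window $s$ for which the total size of the jobs up to and including it is at most $\mu_s+\xi_s$. The jobs assigned to the first $s$ windows then have total size within $b$ of $\mu_s+\xi_s$.

For a job in the period formed by the windows $s_0+1,\ldots,s_1$, this running total lies in $(\mu_{s_0},\mu_{s_1}]$. So the job is assigned to one of the windows $s_0,\ldots,s_1+1$.

Between two consecutive jobs of a piece lie all the early jobs, or all the late jobs, of some period. Let $n_*$ be the least size of a window in or next to the two periods involved. The jobs in between have total size at least $0.49\pi_rKn_*$, while $\mu_s+\xi_s$ grows by at most $2.2\lambda\pi_rn_*$ per window there. So the two jobs are assigned to windows at least $K/(5\lambda)-1>3R$ apart. Thus the assignment meets the conditions of Lemma \ref{l:piece}(a).

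\medskip\noindent{\em Embedding the pieces.}
Call a free vertex {\em available} if it lies in no $E_s\cup F_s$ and in no reservoir of a stage $r'\ge r$. Embed the ordinary pieces of stage $r$ one by one. For a job assigned to window $s$, let $X_a$ be the set of available vertices of $I_s$ if there are at least $N$ of them. Otherwise let $X_a$ be the set of free spare vertices of $I_s$. We must check that $|X_a|\ge N$.

Let $n_s^+$ be the number of vertices of $H$ of stages later than $r$ in window $s$. Every non-stray vertex is sent to the window assigned to its job. So, by Lemma \ref{l:stages}(b) and the definition of the surplus, the number of free vertices in $I_s$ is at least
\begin{equation}\label{e:free}
n_s^++\kappa_s-O(2^{-r}n_s/h)
\end{equation}
throughout the stage. Once all ordinary pieces of the stage are embedded, this number is at most $n_s^++\kappa_s+O(2^{-r}n_s/h)$.

Suppose that $r<\rho$. Then $n_s^+\ge0.98\cdot2^{-r}n_s$, and $|E_s\cup F_s|-\kappa_s\le k_s\le2^{-r-1}n_s+1$. The reservoirs of the stages $r'\ge r$ have at most $0.2\cdot2^{-r}n_s$ vertices in $I_s$. By (\ref{e:free}), at least $0.1\cdot2^{-r}n_s\ge N$ vertices of $I_s$ are always available, and no spare vertex is used.

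Suppose that $r=\rho$. If fewer than $N$ vertices of $I_s$ are available, then (\ref{e:free}) shows that at least $k_s/2\ge N$ of its spare vertices are free. So all ordinary pieces can be embedded. At that point $I_s$ has at most $3.1k_s$ free vertices. If $N$ of them were still available, then no spare vertex of $I_s$ would have been used, and $E_s\cup F_s$ would contain at least $3.9k_s$ free vertices. So fewer than $N$ are available.

Now embed the $N$ cleaners of window $s$ by Lemma \ref{l:piece}(b). For each, take $X=\{x\}$, where $x$ is an available vertex of $I_s$ if one remains, and a free spare vertex of $I_s$ otherwise. This uses up all available vertices.

\medskip\noindent{\em Ending the stage.}
Finally, embed the vertices of $S$ of stage $r$ one by one. Such a vertex in $L_i$ has a candidate set of size at least $\delta^\Delta|B_i^r|$. At most $\eta|B_i^r|$ of its vertices are used, and by (F2) at most $\Delta\eta|B_i^r|$ are not admissible. So an image exists.

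It remains to bound the new surplus. Apart from stray vertices within $O(1)$ windows of $s$, a vertex of a job is sent to $I_1\cup\cdots\cup I_s$ exactly when its job is assigned to one of the first $s$ windows. With the same exception, any other vertex of stage $r$ is sent there exactly when it lies in one of the first $s$ windows. Hence the new surplus is
$$
\xi_s-(\mu_s+\xi_s)+\mu_s+O(b+2^{-r}n_s/h)=O(b+2^{-r}n_s/h)\;,
$$
whose absolute value is at most $2^{-r}n_s/\sqrt h$.
\end{proof}

After stage $\rho$, the interval $I_s$ has $\kappa_s+\xi_s-\xi_{s-1}$ free vertices, and $|\xi_s|\le l_s$. Consider the $2l_s$ absorbers whose lists are transfer pairs between $F_s$ and $F_{s+1}$. Let $l_s+\xi_s$ of them take their vertex in $F_s$, and let the other $l_s-\xi_s$ take their vertex in $F_{s+1}$. The number of free vertices left in $I_s$ is
$$
\kappa_s+\xi_s-\xi_{s-1}-(l_s+\xi_s)-(l_{s-1}-\xi_{s-1})=3k_s\;.
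$$
They are the vertices of $E_s$ and exactly $k_s$ vertices of $F_s$. Lemma \ref{l:template} matches them to the remaining absorbers of window $s$, each of which receives a vertex from its list. These choices do not affect the neighbors of $S$. So $H$ is embedded in $G$, and Theorem \ref{t:main} is proved. \qed

\section{Long shortcuts, grids and planar digraphs}

\begin{proof}[Proof of Theorem \ref{t:shortcuts}]
Let $H$ have vertex set $\{0,\ldots,n-1\}$ and an edge $ij$ whenever $\ell\le j-i\le\ell+k$. Its maximum degree is at most $2k+2$, and we may assume that $n>\ell$.

Let $q$ be a large constant, and write $i=a\ell+x$ with $0\le x<\ell$. Put $i$ in $S$ if $(x\bmod q)<k$ or if $a\equiv\lfloor x/q\rfloor\pmod q$. An edge of $H-S$ preserves $\lfloor x/q\rfloor$ and increases $a$ by $1$. So the components of $H-S$ have at most $q^2$ vertices. Among any $z\le\ell$ consecutive integers, at most $(k+1)z/q+2q^2$ lie in $S$. Each layer below is a union of boundedly many intervals and has size proportional to $\ell$. Hence condition (ii) holds if we choose first $q$ and then $\ell_0$ large enough.

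Cut the vertices into $\lceil n/\ell\rceil$ intervals whose sizes are as equal as possible. This is a $4$-layering. Let $\beta_1$ be given by Theorem \ref{t:main} for $w=4$ and $\lambda=2$, and put $M=\lceil1/\beta_1\rceil$. If $n\ge M\ell$, the theorem applies.

Otherwise, let $\beta_2$ be given for $w=9$ and $\lambda=20M$. Put $T=10\lceil1/\beta_2\rceil$ and
$$
\phi(i)=3i/\ell+T\|i/\ell\|\;,
$$
where $\|\cdot\|$ is the distance to the nearest integer. For large $\ell$, the value of $\phi$ increases by between $2$ and $4$ along each edge. On the real interval $[0,n-1]$, the function $\phi$ is continuous and has at most $2M$ linear segments, whose slopes have absolute value between $T/(2\ell)$ and $2T/\ell$. Its range has length at least $T/2$.

Cut the range into equal intervals of length between $1/2$ and $1$, and take their preimages as layers. This is a $9$-layering with at least $1/\beta_2$ layers. Each preimage consists of at most $2M$ intervals, of total length between $\ell/(4T)$ and $4M\ell/T$. So Theorem \ref{t:main} applies again.
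\end{proof}

\begin{proof}[Proof of Theorem \ref{t:grids}]
We may assume that $k$ is large in terms of $d$. Layer the grid by the sum of the coordinates. Consider a layer at distance $i$ from the nearer of the first and last layers, so that $i\le d(k-1)/2$. It has at most $(i+1)^{d-1}$ vertices. It also has at least $c(i+1)^{d-1}$ vertices for some $c=c(d)>0$. Indeed, by symmetry we may assume that its coordinates sum to $i$, and then the first $d-1$ of them can be chosen freely in $[i/d-i/d^2,\,i/d]$.

Let $\beta$ be given by Theorem \ref{t:main} for $\Delta=2d$, $w=1$ and $\lambda=\lceil2^{d}/c\rceil$. Let $S$ consist of the points with a coordinate divisible by $q$. The components of the grid without $S$ have at most $q^d$ vertices, and the layer above has at most $d(i/q+1)(i+1)^{d-2}$ vertices in $S$.

Choose $q$ large in terms of $\beta$, and then $i_0$ large in terms of $q$. Add isolated vertices to each layer with $i<i_0$ until it has $(i_0+1)^{d-1}$ vertices. The resulting digraph satisfies the hypotheses of Theorem \ref{t:main}, and the number of added vertices is bounded in terms of $d$.
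\end{proof}

In Theorem \ref{t:planar} the layer sizes may vary wildly, so we smooth them first.

\begin{proof}[Proof of Theorem \ref{t:planar}]
Fix $0<\epsilon<1$. Let $\beta<1$ be given by Theorem \ref{t:main} for $\Delta$, $2w+1$ and $\lambda=\lceil4+2/\epsilon\rceil$, and put $q=\lceil1/\beta\rceil$. Lipton and Tarjan \cite{LT} proved that for every $\gamma>0$, a planar graph can be broken into components of bounded size by deleting at most a $\gamma$ fraction of its vertices. So there are a constant $b$ and a set $S$ such that the components of $H-S$ have at most $b$ vertices, and the set $S^+$ of vertices within distance $q$ of $S$ has size at most $\epsilon\beta n/q$. Let $m$ be given for this $b$.

For each component $P$ of $H-S$ choose $\sigma_P\in\{1,\ldots,q\}$ uniformly and independently. Move $v\in L_i\cap P$ to layer $2i+\min\{\sigma_P,\mathrm{dist}(v,S)\}$, and move $v\in L_i\cap S$ to layer $2i$. If $t$ is the original number of layers, this gives a $(2w+1)$-layering with $t'=2t+q=o(n)$ layers, some possibly empty. Put
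$$
\mu_j=\frac1q\sum_{i:\ 2i<j\le2i+q}|L_i|\;,\qquad\text{so that}\qquad\sum_j\mu_j=n\;.
$$
The number of vertices outside $S^+$ in the new layer $j$ has mean at most $\mu_j$ and variance at most $b\mu_j$. Also $\sum_j\sqrt{b\mu_j}\le\sqrt{bt'n}=o(n)$. So for some choice of the $\sigma_P$ there are $e_j\ge0$ with $\sum_je_j\le|S^+|+o(n)$, such that layer $j$ has at most $\mu_j+e_j$ vertices, at most $e_j$ of them in $S$.

Add $\lceil z_i\rceil$ isolated vertices to layer $i$, where
$$
z_i=\max_j\ 2^{-|i-j|/q}\,(\epsilon\mu_j+e_j/\beta+m)\;.
$$
Layer $i$ now has between $z_i$ and $(2+1/\epsilon)z_i$ vertices, and $z_i\le2z_j$ when $|i-j|\le q$. So Theorem \ref{t:main} applies.

Each vertex of $H$ contributes $1/q$ to $q$ consecutive numbers $\mu_j$, and hence at most $4\epsilon$ to $\sum_iz_i$. Each $e_j$ contributes at most $4qe_j/\beta$. Therefore we added at most $8\epsilon n+o(n)$ vertices.
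\end{proof}

Planarity was used only to find $S$. So Theorem \ref{t:planar} holds for every class of graphs with the same separation property.

We end by showing that the lengths in Theorem \ref{t:shortcuts} must be exponentially large.

\begin{proposition}\label{p:lower}
If $1\le\ell\le2^k/(k+1)-k$, then some tournament has no ordering as in Theorem \ref{t:shortcuts}.
\end{proposition}
\begin{proof}
Take a random tournament with $n=2^k$ vertices. An ordering must contain at least $(k+1)(n-\ell-k)\ge kn$ prescribed edges. So the expected number of suitable orderings is at most $n!\,2^{-kn}<1$.
\end{proof}

We do not know whether the ordering in Theorem \ref{t:shortcuts} can also be made a Hamiltonian path, or whether $\vec r(\Gamma_{d,k})=k^d$ for all large $k$.

\end{document}
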